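\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title[Eigenvalue Bounds of Weyl Order in Kähler Classes]{Eigenvalue Bounds of Weyl Order for Kähler Metrics on Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the analogue of Korevaar's theorem for Kähler classes: on a projective manifold of complex dimension $n$, all metrics in a given Kähler class satisfy $\lambda_k\le Ck^{1/n}$. The exponent is the one in Weyl's law, and it improves Kokarev's bound, which is linear in $k$. On $\CP^n$, the $k$-th eigenvalue of a Kähler metric is at most $20$ times that of the Fubini--Study metric of the same volume, for all $k$ and $n$. For classes spanned by line bundles, the supremum of $\lambda_k$ is asymptotically within a factor $4$ of Weyl's value. We also bound every eigenvalue on every Kähler class of an arbitrary compact Kähler manifold, and we obtain similar estimates for Steklov eigenvalues and Schrödinger operators.
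\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Laplacian of a closed connected Riemannian manifold. Hersch \cite{Hersch} proved that $\lambda_1\cdot\area\le8\pi$ for every metric on the $2$-sphere. Yang and Yau \cite{YangYau} extended the estimate to all orientable surfaces. They took a branched cover of the sphere of controlled degree, moved its center of mass to the origin, and used its components as test functions. Mendes \cite{Mendes} applied the same scheme, with covers of the disk, to free boundary minimal surfaces of index one.

In dimension three or more, the volume and the topology do not bound $\lambda_1$ (see \cite{ColboisDodziuk}), so the class of metrics has to be restricted. For a conformal class on a $D$-dimensional manifold there is a complete answer. Korevaar \cite{Korevaar} showed that $\lambda_k\vol^{2/D}\le Ck^{2/D}$ on the whole class, and $2/D$ is the exponent in Weyl's law.

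A second natural choice, which also reduces to the setting of Yang and Yau in real dimension two, is a Kähler class. Let $M$ be a compact connected complex manifold of complex dimension $n$. Given a Kähler class $\alpha$ and a holomorphic line bundle $L$, set
\begin{equation*}
d(L,\alpha)=\frac{\int_Mc_1(L)\wedge\alpha^{n-1}}{\int_M\alpha^n},\qquad\Lambda_k(\alpha)=\sup\lambda_k(g),
\end{equation*}
where the supremum is over all Kähler metrics $g$ whose Kähler form represents $\alpha$. Bourguignon, Li, and Yau \cite{BLY} proved that
\begin{equation}\label{eq.BLY}
\Lambda_1(\alpha)\le4\pi n\,\frac{q+1}{q}\,d(L,\alpha)
\end{equation}
when $L$ is the pullback of $\mathcal O(1)$ by a holomorphic immersion $M\to\CP^q$ whose image lies in no hyperplane. See \cite{ArezzoGhigiLoi,BiliottiGhigi} for extensions and \cite{AJK} for the associated extremal problem. For the higher eigenvalues, the best estimate known to us is the following.

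\begin{theorem}[Kokarev, \cite{Kokarev}]\label{theorem.Kokarev}
Let $\varphi:M\to\CP^q$ be a nonconstant holomorphic map and $L=\varphi^*\mathcal O(1)$. Then, for every Kähler class $\alpha$ and every $k\ge1$,
\begin{equation*}
\Lambda_k(\alpha)\le C(n,q)\,d(L,\alpha)\,k.
\end{equation*}
\end{theorem}

\begin{remark}
For each fixed metric, Weyl's law says that $\lambda_k$ is asymptotic to
\begin{equation*}
W_k=4\pi\left(\frac{n!\,k}{\vol(M)}\right)^{1/n}.
\end{equation*}
Thus Theorem \ref{theorem.Kokarev} has the order of Weyl's law only for $n=1$. For $n\ge2$ it leaves the growth of $\Lambda_k(\alpha)$ undetermined between $k^{1/n}$ and $k$, even when $M=\CP^2$.
\end{remark}

We determine this growth on all projective manifolds. Sections $s_0,\dots,s_p$ of $L$ are called \emph{algebraically independent} if they satisfy no nontrivial homogeneous polynomial relation. A very ample line bundle has $n+1$ such sections. We write $\lambda_k(\CP^p)$ for the eigenvalues of the Fubini--Study metric in which lines have area one.

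\begin{theorem}[Theorem \ref{theorem.main}]\label{theorem.1.3}
Let $M$ be a compact Kähler manifold of complex dimension $n$, and let $L$ be a holomorphic line bundle with $p+1\ge2$ algebraically independent sections. Then, for every Kähler class $\alpha$ and every $k\ge1$,
\begin{equation*}
\Lambda_k(\alpha)\le8\pi n\,d(L,\alpha)\,(2\,p!\,k)^{1/p}
\qquad\text{and}\qquad
\Lambda_k(\alpha)\le20\,\frac np\,d(L,\alpha)\,\lambda_k(\CP^p).
\end{equation*}
In particular, if $M$ is projective, then $\Lambda_k(\alpha)\le C(M,\alpha)\,k^{1/n}$.
\end{theorem}

The constants do not depend on the dimension of an ambient projective space. For $M=\CP^n$, the second inequality says that the Fubini--Study metric maximizes every eigenvalue up to the factor $20$, in every dimension. When the class is spanned by line bundles, the asymptotic constant depends only on the volume.

\begin{theorem}[Theorem \ref{theorem.asymptotic}]\label{theorem.1.4}
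Let $\alpha$ be a Kähler class that is a real linear combination of first Chern classes of holomorphic line bundles. Then
\begin{equation*}
1\le\liminf_{k\to\infty}\frac{\Lambda_k(\alpha)}{W_k}\le\limsup_{k\to\infty}\frac{\Lambda_k(\alpha)}{W_k}\le\left(\frac{(n+1)^{n+1}}{n!}\right)^{1/n}\le4.
\end{equation*}
\end{theorem}

Both results follow from one inequality for sums of eigenvalues. It contains (\ref{eq.BLY}) and is sharp on $\CP^n$.

\begin{theorem}[Theorem \ref{theorem.sum} and Corollary \ref{corollary.rigidity}]\label{theorem.1.5}
If $\dim H^0(M,L)\ge N\ge2$, then every Kähler metric in the class $\alpha$ satisfies
\begin{equation*}
\lambda_1+\cdots+\lambda_{N-1}\le4\pi nN\,d(L,\alpha).
\end{equation*}
For $M=\CP^n$, $\alpha=c_1(\mathcal O(1))$, $L=\mathcal O(1)$, and $N=n+1$, equality holds exactly for the pullbacks of the Fubini--Study metric by projective transformations.
\end{theorem}

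The proof follows the scheme of \cite{Hersch,YangYau,Mendes}: we balance a holomorphic map whose energy is fixed by its degree, and we sum over its components. The balancing of maps into projective space goes back to \cite{BLY}. The observation that such a balanced map has weight at most $1/N$ in each direction is due to Caniato \cite{Caniato}, who used it on Riemann surfaces to estimate the Morse index of minimal surfaces. We apply it to the powers $L^m$, whose degree grows like $m$ while their number of sections grows like $m^n$. This is where the exponent $1/n$ comes from.

A compact Kähler manifold may carry no nonconstant meromorphic function. In that case the results above say nothing, even about $\lambda_1$. A separate argument shows that the eigenvalues are still bounded.

\begin{theorem}[Theorem \ref{theorem.general}]\label{theorem.1.6}
Let $M$ be a compact Kähler manifold of algebraic dimension $a$, and let $\alpha$ be a Kähler class. There is a constant $C=C(M,\alpha)$ such that, for all $k\ge1$,
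\begin{equation*}
\Lambda_k(\alpha)\le C\,k^{1/\max\{a,1\}}.
\end{equation*}
\end{theorem}

We do not know whether the exponent $1/n$ remains valid when $M$ is not projective.

Section \ref{Section.4} contains versions of Theorem \ref{theorem.1.3} for Steklov eigenvalues and for the number of negative eigenvalues of a Schrödinger operator.

\section{Eigenvalues and sections of line bundles}\label{Section.2}

Throughout, $M$ is a compact connected complex manifold of complex dimension $n$, and $g$ is a Kähler metric with Kähler form $\omega\in\alpha$. The volume form is $dv=\omega^n/n!$, so $\vol(M)$ depends only on $\alpha$. A real function $f$ satisfies
\begin{equation}\label{eq.gradient}
|\nabla f|^2\,\omega^n=2n\,i\partial f\wedge\bar\partial f\wedge\omega^{n-1}.
\end{equation}

On $\CP^{N-1}$ we use the form $\omega_{\FS}=\frac{i}{2\pi}\partial\bar\partial\log|Z|^2$, which represents $c_1(\mathcal O(1))$. With this normalization, the distinct eigenvalues of $\CP^p$ are $4\pi l(l+p)$, $l\ge0$. Those of level at most $l$ have total multiplicity $\binom{l+p}{p}^2$ (see \cite{BGM}).

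Let $\mathcal H$ be the real vector space of Hermitian $N\times N$ matrices, with inner product $\tr(AB)$. To a point $[Z]\in\CP^{N-1}$ we associate the projection
\begin{equation*}
P([Z])=\frac{ZZ^*}{|Z|^2}\in\mathcal H,
\end{equation*}
which has norm one. If $Z=(1,w)$, then to first order at $w=0$ the only nonconstant entries of $P$ are $w_j$ in the first column and $\bar w_j$ in the first row. Hence $i\tr(\partial P\wedge\bar\partial P)=i\sum_jdw_j\wedge d\bar w_j$ at $w=0$. By unitary invariance,
\begin{equation}\label{eq.FS}
i\tr(\partial P\wedge\bar\partial P)=2\pi\,\omega_{\FS}\quad\text{on }\CP^{N-1}.
\end{equation}

Linearly independent sections $s_1,\dots,s_N$ of a holomorphic line bundle $L$ define a holomorphic map $\varphi=[s_1:\cdots:s_N]$ outside their common zero set $B$. We put $F=P\circ\varphi$ and, for $A\in\mathcal H$,
\begin{equation*}
f_A=\tr(AF).
\end{equation*}
These are our test functions. If $\{A_\beta\}$ is an orthonormal basis of $\mathcal H$, then $\sum_\beta f_{A_\beta}^2=1$. We write $|\nabla F|^2=\sum_\beta|\nabla f_{A_\beta}|^2$.

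\begin{lemma}\label{lemma.energy}
The functions $f_A$ belong to $W^{1,2}(M)$, and
\begin{equation*}
\int_M|\nabla F|^2dv\le4\pi n\,d(L,\alpha)\vol(M).
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{eq.gradient}) and (\ref{eq.FS}), on $M\setminus B$ we have
\begin{equation*}
|\nabla F|^2\,\omega^n=4\pi n\,\varphi^*\omega_{\FS}\wedge\omega^{n-1}.
\end{equation*}
Choose a smooth Hermitian metric $h$ on $L$, with Chern form $\theta$. The current
\begin{equation*}
\Theta=\theta+\frac{i}{2\pi}\partial\bar\partial\log\sum_j|s_j|_h^2
\end{equation*}
is positive on $M$ and equals $\varphi^*\omega_{\FS}$ on $M\setminus B$. Since $\omega$ is closed,
\begin{equation*}
\int_{M\setminus B}\varphi^*\omega_{\FS}\wedge\omega^{n-1}\le\int_M\Theta\wedge\omega^{n-1}=\int_M\theta\wedge\omega^{n-1}=d(L,\alpha)\int_M\omega^n.
\end{equation*}
This is the energy bound on $M\setminus B$.

The proper analytic set $B$ has finite $(2n-2)$-dimensional Hausdorff measure, and therefore zero capacity. So there are Lipschitz functions $0\le\chi_j\le1$, vanishing near $B$, such that $\chi_j\to1$ almost everywhere and $\int_M|\nabla\chi_j|^2dv\to0$. As $f_A$ is bounded, the sequence $\chi_jf_A$ is bounded in $W^{1,2}(M)$ and converges to $f_A$ in $L^2(M)$. Thus $f_A\in W^{1,2}(M)$.
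\end{proof}

The energy bound holds for every basis of the span of $s_1,\dots,s_N$. We use this freedom to balance $F$. The next lemma is the projective form of Hersch's lemma (see \cite{BLY,BiliottiGhigi}).

\begin{lemma}\label{lemma.Hersch}
Let $E\subset H^0(M,L)$ be a subspace of dimension $N\ge2$. Let $\mu$ be a Borel probability measure on $M$ that gives no mass to the zero set of any nonzero section in $E$. Then $E$ has a basis for which
\begin{equation}\label{eq.balanced}
\int_MF\,d\mu=\frac1N\,I.
\end{equation}
\end{lemma}

\begin{proof}
The proof is given in Appendix \ref{Appendix}.
\end{proof}

Balancing also controls the second moments of the test functions. This is the estimate of Caniato \cite{Caniato} mentioned in the introduction.

\begin{lemma}\label{lemma.spread}
Suppose that (\ref{eq.balanced}) holds. Then
\begin{equation}\label{eq.second.moment}
\int_Mf_A^2\,d\mu\le\frac1N\tr(A^2)\quad\text{for all }A\in\mathcal H.
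\end{equation}
Let $\{u_j\}_{j\ge0}$ be a real orthonormal basis of $L^2(\mu)$, and set $T_j=\int_Mu_jF\,d\mu$ and $b_j=\tr(T_j^2)$. Then
\begin{equation}\label{eq.weights}
0\le b_j\le\frac1N\qquad\text{and}\qquad\sum_{j\ge0}b_j=1.
\end{equation}
\end{lemma}

\begin{proof}
At a point where $F=ZZ^*$ with $|Z|=1$, we have
\begin{equation}\label{eq.pointwise}
f_A^2=(Z^*AZ)^2\le|AZ|^2=\tr(A^2F).
\end{equation}
Integrating and using (\ref{eq.balanced}), we get (\ref{eq.second.moment}). With $A=T_j$, it follows that
\begin{equation}\label{eq.Cauchy}
b_j=\int_Mu_jf_{T_j}\,d\mu\le\left(\int_Mf_{T_j}^2\,d\mu\right)^{1/2}\le\left(\frac{b_j}{N}\right)^{1/2},
\end{equation}
so $b_j\le1/N$. Finally, $b_j=\sum_\beta\big(\int_Mu_jf_{A_\beta}d\mu\big)^2$. Parseval's identity then gives $\sum_jb_j=\sum_\beta\int_Mf_{A_\beta}^2d\mu=1$.
\end{proof}

We can now prove the basic inequality.

\begin{theorem}\label{theorem.sum}
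If $\dim H^0(M,L)\ge N\ge2$, then every Kähler metric in the class $\alpha$ satisfies
\begin{equation}\label{eq.sum}
\lambda_1+\cdots+\lambda_{N-1}\le4\pi nN\,d(L,\alpha).
\end{equation}
In particular, for $1\le k<N$,
\begin{equation}\label{eq.single}
\lambda_k\le4\pi n\,\frac{N}{N-k}\,d(L,\alpha).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu=dv/\vol(M)$. Take an $N$-dimensional space of sections, and choose a basis as in Lemma \ref{lemma.Hersch}. Let $\{u_j\}$ be an orthonormal basis of $L^2(\mu)$ with $\Delta u_j+\lambda_ju_j=0$. Expanding each $f_{A_\beta}\in W^{1,2}(M)$ in this basis and using Lemma \ref{lemma.energy}, we obtain
\begin{equation}\label{eq.expansion}
\sum_{j\ge0}\lambda_jb_j=\int_M|\nabla F|^2d\mu\le4\pi n\,d(L,\alpha).
\end{equation}
On the other hand, since $\sum_jb_j=1$,
\begin{equation}\label{eq.bathtub}
\sum_{j\ge0}\lambda_jb_j-\frac1N\sum_{j<N}\lambda_j=\sum_{j<N}(\lambda_{N-1}-\lambda_j)\left(\frac1N-b_j\right)+\sum_{j\ge N}(\lambda_j-\lambda_{N-1})b_j.
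\end{equation}
By (\ref{eq.weights}), every term on the right is nonnegative. This proves (\ref{eq.sum}). The left side of (\ref{eq.sum}) is at least $(N-k)\lambda_k$, which gives (\ref{eq.single}).
\end{proof}

On projective space the inequality is sharp and rigid.

\begin{corollary}\label{corollary.rigidity}
Every Kähler metric $g$ on $\CP^n$ in the class of $\omega_{\FS}$ satisfies
\begin{equation*}
\lambda_1+\cdots+\lambda_n\le4\pi n(n+1).
\end{equation*}
Equality holds if and only if $g$ is the pullback of the Fubini--Study metric by a projective transformation.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem.sum} with $L=\mathcal O(1)$ and $N=n+1$. Here $d(L,\alpha)=1$, and $\varphi$ is a projective transformation. The Fubini--Study metric gives equality, because its first eigenvalue $4\pi(n+1)$ has multiplicity $n^2+2n\ge n$.

Conversely, suppose that equality holds. Then every term on the right of (\ref{eq.bathtub}) vanishes. We claim that $b_j<1/N$ for $j\ge1$. Otherwise, equality holds in (\ref{eq.Cauchy}), and hence in (\ref{eq.pointwise}) for $A=T_j$ at every point. Since $\varphi$ is onto, every nonzero vector of $\C^N$ is an eigenvector of $T_j$, so $T_j$ is a multiple of $I$. But $\tr T_j=\int_Mu_jd\mu=0$. Thus $T_j=0$, which contradicts $b_j=1/N$.

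It follows that $\lambda_1=\cdots=\lambda_n=4\pi N$, and that $T_j=0$ whenever $\lambda_j>4\pi N$. Therefore
\begin{equation*}
\Delta F=-4\pi N\left(F-\frac1NI\right).
\end{equation*}
Fix a point $x$. After a unitary change of basis, $\varphi=[1:w_1:\cdots:w_n]$ near $x$, where the $w_j$ are holomorphic coordinates vanishing at $x$. The lower right block of $F$ has entries $w_j\bar w_l/(1+|w|^2)$. At $x$, the equation for these entries reads
\begin{equation*}
2\,g(\nabla w_j,\nabla\bar w_l)=4\pi\,\delta_{jl}.
\end{equation*}
These numbers determine the Hermitian metric $g$ at $x$, and they are the same for $\varphi^*g_{\FS}$. Hence $g=\varphi^*g_{\FS}$.
\end{proof}

To apply Theorem \ref{theorem.sum} to the powers of $L$, we need to count sections. For real $x\ge0$, put
\begin{equation*}
N_p(x)=\prod_{r=1}^p\left(1+\frac xr\right),
\end{equation*}
so that $N_p(m)=\binom{m+p}{p}$ for integers $m\ge0$. If $s_0,\dots,s_p$ are algebraically independent sections of $L$, their monomials of degree $m$ are linearly independent. Thus
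\begin{equation}\label{eq.count}
\dim H^0(M,L^m)\ge N_p(m).
\end{equation}
The following inequality is what makes the comparison with $\CP^p$ independent of $p$.

\begin{lemma}\label{lemma.binomial}
If $l\ge0$ and $x=4l(l+p+1)/(p+1)$, then $N_p(l)^2\le N_p(x)$.
\end{lemma}

\begin{proof}
Pairing the factors with indices $j$ and $p+1-j$, we have
\begin{equation*}
N_p(l)^2=\prod_{j=1}^p\left(1+\frac lj\right)\left(1+\frac l{p+1-j}\right)=\prod_{j=1}^p\left(1+\frac{l(l+p+1)}{j(p+1-j)}\right).
\end{equation*}
Now $j(p+1-j)\ge\frac{p+1}{2}\min\{j,p+1-j\}$. Listed in increasing order, the $p$ numbers $\min\{j,p+1-j\}$ are $1,1,2,2,\dots$, so the $r$-th one is at least $r/2$. After this reordering, the $r$-th factor is at most $1+x/r$.
\end{proof}

\begin{theorem}\label{theorem.main}
Let $L$ be a holomorphic line bundle with $p+1\ge2$ algebraically independent sections. Then, for every Kähler class $\alpha$ and every $k\ge1$,
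\begin{align}
\Lambda_k(\alpha)&\le8\pi n\,d(L,\alpha)\,(2\,p!\,k)^{1/p},\label{eq.main.1}\\
\Lambda_k(\alpha)&\le20\,\frac np\,d(L,\alpha)\,\lambda_k(\CP^p).\label{eq.main.2}
\end{align}
In particular, if $M$ is projective, then $\Lambda_k(\alpha)\le C(M,\alpha)\,k^{1/n}$.
\end{theorem}

\begin{proof}
Note that $d(L^m,\alpha)=m\,d(L,\alpha)$. By (\ref{eq.count}) and by (\ref{eq.single}) with $N=2k$,
\begin{equation}\label{eq.power}
\Lambda_k(\alpha)\le8\pi nm\,d(L,\alpha)\quad\text{whenever }N_p(m)\ge2k.
\end{equation}

Let $m+1$ be the least integer that is at least $(2\,p!\,k)^{1/p}$. Then
\begin{equation}\label{eq.choice}
1\le m<(2\,p!\,k)^{1/p}\qquad\text{and}\qquad N_p(m)\ge\frac{(m+1)^p}{p!}\ge2k.
\end{equation}
This proves (\ref{eq.main.1}).

For (\ref{eq.main.2}), let $l\ge1$ be the least integer with $k<N_p(l)^2$, so that $\lambda_k(\CP^p)=4\pi l(l+p)$. Take $x$ as in Lemma \ref{lemma.binomial}, and now let $m$ be the least integer with $m\ge2x+1$. The first factor of $N_p(m)$ is at least twice that of $N_p(x)$, and the other factors are no smaller. Hence
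\begin{equation*}
N_p(m)\ge2N_p(x)\ge2N_p(l)^2>2k.
\end{equation*}
Moreover,
\begin{equation*}
m\le\frac{8l(l+p+1)}{p+1}+2\le\frac{8l(l+p)}{p}+2\le\frac{10\,l(l+p)}{p}=\frac{10}{4\pi p}\,\lambda_k(\CP^p).
\end{equation*}
Inserting this in (\ref{eq.power}), we get (\ref{eq.main.2}).

If $M$ is projective, let $L$ be very ample. A generic linear projection maps the embedded manifold onto $\CP^n$, so $L$ has $n+1$ algebraically independent sections and we may take $p=n$.
\end{proof}

\begin{remark}
For all $p\le n$ and all $k$, inequality (\ref{eq.main.2}) is sharp up to the factor $20$. Indeed, let $M=\CP^p\times\CP^{n-p}$ with the metric $g_{\FS}\oplus\varepsilon g_{\FS}$, and let $L$ be the pullback of $\mathcal O(1)$ from the first factor. Then $d(L,\alpha)=p/n$, and $\lambda_k=\lambda_k(\CP^p)$ for small $\varepsilon$.
\end{remark}

For large $k$, the Riemann--Roch theorem gives a better count than (\ref{eq.count}).

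\begin{theorem}\label{theorem.asymptotic}
Let $\alpha$ be a Kähler class that is a real linear combination of first Chern classes of holomorphic line bundles. Then
\begin{equation*}
1\le\liminf_{k\to\infty}\frac{\Lambda_k(\alpha)}{W_k}\le\limsup_{k\to\infty}\frac{\Lambda_k(\alpha)}{W_k}\le\left(\frac{(n+1)^{n+1}}{n!}\right)^{1/n}\le4.
\end{equation*}
\end{theorem}

\begin{proof}
The lower bound is Weyl's law for any one metric in the class.

Let $L$ be ample, and write $L^{[n]}=\int_Mc_1(L)^n$. By the asymptotic Riemann--Roch theorem, $\dim H^0(M,L^m)=L^{[n]}m^n/n!+O(m^{n-1})$. Let $m_k$ be the least positive integer $m$ with $\dim H^0(M,L^m)\ge(n+1)k$. Then $m_k$ is asymptotic to $\big((n+1)!\,k/L^{[n]}\big)^{1/n}$. Taking $N=(n+1)k$ in (\ref{eq.single}), we have $\Lambda_k(\alpha)\le4\pi(n+1)m_k\,d(L,\alpha)$. Therefore
\begin{equation}\label{eq.limsup}
\limsup_{k\to\infty}\frac{\Lambda_k(\alpha)}{k^{1/n}}\le4\pi(n+1)\big((n+1)!\big)^{1/n}\,\frac{d(L,\alpha)}{(L^{[n]})^{1/n}}.
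\end{equation}

By hypothesis, there are line bundles $L_j$ and positive integers $t_j$ with $c_1(L_j)/t_j\to\alpha$. The Kähler cone is open, so $L_j$ is ample for large $j$ by Kodaira's theorem. The last quotient in (\ref{eq.limsup}) is unchanged when $c_1(L)$ is rescaled. Along the sequence $L_j$ it therefore tends to
\begin{equation*}
\left(\int_M\alpha^n\right)^{-1/n}=\big(n!\vol(M)\big)^{-1/n}.
\end{equation*}
Thus the left side of (\ref{eq.limsup}) is at most $4\pi(n+1)^{1+1/n}\vol(M)^{-1/n}$, which is the asserted upper bound.

Finally, $(n+1)^{n+1}/n!$ equals $4$ for $n=1$. Passing from $n$ to $n+1$ multiplies it by $\big(1+\frac1{n+1}\big)^{n+2}\le27/8$. So it is at most $4^n$.
\end{proof}

\section{Arbitrary compact Kähler manifolds}\label{Section.3}

When no sections are available, we replace the balanced map by cutoff functions on disjoint annuli, as in \cite{Korevaar,Kokarev}. The annuli are taken with respect to a fixed background metric on $M$, and Lelong's monotonicity formula bounds the energy of the cutoffs.

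In a metric space, an annulus is a set $\mathcal A=\{y:r\le\dist(x,y)<R\}$ with $0\le r<R<\infty$. We write $2\mathcal A=\{y:r/2\le\dist(x,y)<2R\}$. We need the following decomposition from \cite{GNY}.

\begin{theorem}[Grigor'yan--Netrusov--Yau]\label{theorem.GNY}
Let $X$ be a compact metric space in which every ball can be covered by $K$ balls of half its radius. Let $\mu$ be a nonatomic Borel probability measure on $X$. Then, for every integer $j\ge1$, there are annuli $\mathcal A_1,\dots,\mathcal A_j$ such that the sets $2\mathcal A_i$ are pairwise disjoint and $\mu(\mathcal A_i)\ge c/j$. The constant $c>0$ depends only on $K$.
\end{theorem}

Recall that the algebraic dimension of $M$ is the transcendence degree of its field of meromorphic functions.

\begin{theorem}\label{theorem.general}
Let $M$ be a compact Kähler manifold of algebraic dimension $a$, and let $\alpha$ be a Kähler class. There is a constant $C=C(M,\alpha)$ such that, for all $k\ge1$,
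\begin{equation*}
\Lambda_k(\alpha)\le C\,k^{1/\max\{a,1\}}.
\end{equation*}
\end{theorem}

\begin{proof}
Suppose first that $a\ge1$. Take algebraically independent meromorphic functions $h_1,\dots,h_a$, and let $D$ be the sum of their polar divisors. If $s_0$ is the canonical section of $\mathcal O(D)$, then $s_0,h_1s_0,\dots,h_as_0$ are algebraically independent holomorphic sections. The result follows from (\ref{eq.main.1}).

It remains to prove that $\Lambda_k(\alpha)\le Ck$, which we do for every $M$. Fix a Kähler metric $g_0$ with form $\omega_0\in\alpha$. Balls and annuli will be taken with respect to $g_0$, and $C$ will denote constants that depend only on $(M,g_0)$. Let $\omega\in\alpha$ be any Kähler form. The positive measure $\nu=\omega_0\wedge\omega^{n-1}$ has total mass $\int_M\alpha^n$.

The form $\omega^{n-1}$ is closed and positive. By Lelong's monotonicity formula (see \cite[Chapter III, \S5]{Demailly}), in any holomorphic coordinate ball the function
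\begin{equation*}
r\longmapsto r^{-2}\int_{\{|z|<r\}}i\partial\bar\partial|z|^2\wedge\omega^{n-1}
\end{equation*}
is nondecreasing. By compactness, every point is the center of a coordinate ball of a fixed radius on which $g_0$ is uniformly equivalent to the Euclidean metric. Together with the bound on the total mass, this gives
\begin{equation}\label{eq.Lelong}
\nu(B(x,r))\le Cr^2\quad\text{for all }x\in M\text{ and }r>0.
\end{equation}

Apply Theorem \ref{theorem.GNY} to $(M,g_0)$, with $\mu=\omega^n/\int_M\omega^n$ and $j=k+1$. For an annulus $\mathcal A_i$ with center $x$ and radii $r<R$, let $f_i$ be the piecewise linear function of $\dist(x,\cdot)$ that equals $1$ on $\mathcal A_i$ and $0$ outside $2\mathcal A_i$. Almost everywhere,
\begin{equation*}
|df_i|_{g_0}^2\le\frac4{r^2}\,\mathbf 1_{B(x,r)}+\frac1{R^2}\,\mathbf 1_{B(x,2R)},
\end{equation*}
where the first term is omitted if $r=0$. We have $i\partial f_i\wedge\bar\partial f_i\le\frac12|df_i|^2_{g_0}\,\omega_0$. Hence, by (\ref{eq.gradient}) and (\ref{eq.Lelong}),
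\begin{equation*}
\int_M|\nabla f_i|_g^2\,\omega^n\le n\int_M|df_i|_{g_0}^2\,d\nu\le C.
\end{equation*}
On the other hand, $\int_Mf_i^2\,\omega^n\ge\frac{c}{k+1}\int_M\alpha^n$. No two of the $k+1$ functions $f_i$ are nonzero at the same point, so they are orthogonal both in $L^2$ and for the Dirichlet form. The min-max principle gives $\lambda_k(g)\le C(k+1)$.
\end{proof}

\section{Steklov eigenvalues and Schrödinger operators}\label{Section.4}

Lemma \ref{lemma.Hersch} allows measures other than the volume, and we record two consequences. In this section $L$ is the pullback of $\mathcal O(1)$ by a holomorphic map $M\to\CP^q$ whose image has dimension $p\ge1$. Then $L$ has $p+1$ algebraically independent sections. Moreover, the sections of $L^m$ have no common zero, so the map $F$ built from a basis of $H^0(M,L^m)$ is smooth.

Let $\Omega\subset M$ be a connected domain with smooth nonempty boundary. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ are the numbers $\sigma$ for which some nonzero harmonic function $u$ on $\Omega$ has outward normal derivative $\sigma u$ along $\partial\Omega$.

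\begin{theorem}
For every Kähler metric in the class $\alpha$ and every $k\ge1$,
\begin{equation*}
\sigma_k(\Omega)\area(\partial\Omega)\le8\pi n\,d(L,\alpha)\vol(M)\,(2\,p!\,k)^{1/p}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\mu$ be the normalized area measure of $\partial\Omega$. It gives no mass to the zero set of a nonzero section, since such a set has real dimension at most $2n-2$. Take $m$ as in (\ref{eq.choice}), so that $N=\dim H^0(M,L^m)\ge2k$, and balance $F$ with respect to $\mu$. Let $\{u_j\}$ be an orthonormal basis of $L^2(\mu)$ formed by Steklov eigenfunctions.

Harmonic functions minimize the energy for their boundary values. Hence, by Lemma \ref{lemma.energy},
\begin{equation*}
\area(\partial\Omega)\sum_{j\ge0}\sigma_jb_j\le\int_\Omega|\nabla F|^2dv\le4\pi nm\,d(L,\alpha)\vol(M).
\end{equation*}
By (\ref{eq.weights}), $\sum_j\sigma_jb_j\ge\sigma_k(1-k/N)\ge\sigma_k/2$, and the result follows.
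\end{proof}

The last result extends the estimate of \cite{Caniato} to higher dimensions, in the case of nonnegative potentials.

\begin{theorem}
Let $V\ge0$ be a smooth function on $M$ with mean value $\bar V>0$. For every Kähler metric in the class $\alpha$, the number $k$ of negative eigenvalues of $-\Delta-V$ satisfies
\begin{equation*}
k\ge\frac1{2\,p!}\left(\frac{\bar V}{8\pi n\,d(L,\alpha)}\right)^p.
\end{equation*}
\end{theorem}

\begin{proof}
Let $Q(f)=\int_M(|\nabla f|^2-Vf^2)\,dv$. Since $Q(1)<0$, we have $k\ge1$. Take $m$ and $N\ge2k$ as in the previous proof, and balance $F$ with respect to $\mu=V\,dv/\int_MV\,dv$.

The matrices $A$ for which $f_A$ is orthogonal to the $k$ negative eigenfunctions form a subspace of $\mathcal H$ of codimension at most $k$. Choose the orthonormal basis $\{A_\beta\}$ so that all but at most $k$ of its elements lie in this subspace. For these elements, $Q(f_{A_\beta})\ge0$. For the others, (\ref{eq.second.moment}) gives $Q(f_{A_\beta})\ge-\frac1N\int_MV\,dv$. Summing over $\beta$ and dividing by $\vol(M)$, we obtain
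\begin{equation*}
4\pi nm\,d(L,\alpha)-\bar V\ge-\frac kN\,\bar V\ge-\frac12\,\bar V.
\end{equation*}
Thus $\bar V\le8\pi n\,d(L,\alpha)(2\,p!\,k)^{1/p}$.
\end{proof}

\begin{remark}
No curvature bound enters these estimates. In Lemma \ref{lemma.energy} and in (\ref{eq.Lelong}), the Kähler condition is used only through the equation $d(\omega^{n-1})=0$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lemma.Hersch}}\label{Appendix}

Start with any basis of $E$, and let $\tau$ be the image of $\mu$ under the corresponding map $\varphi$. It is a probability measure on $\CP^{N-1}$ that gives no mass to any hyperplane. We represent the points of $\CP^{N-1}$ by unit vectors $Z$. It suffices to find an invertible matrix $G$ with
\begin{equation*}
\int P([GZ])\,d\tau=\frac1N\,I.
\end{equation*}

We first claim that there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq.delta}
\tau\{|e^*Z|<\delta\}\le\frac1{2N}\quad\text{for every unit vector }e.
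\end{equation}
If not, there are unit vectors $e_j\to e$ and numbers $\delta_j\to0$ with $\tau\{|e_j^*Z|<\delta_j\}>1/(2N)$. Then $\tau\{|e^*Z|\le\eta\}\ge1/(2N)$ for all $\eta>0$. So the hyperplane $e^*Z=0$ has positive mass, a contradiction.

On the set of positive definite Hermitian matrices $H$ with $\det H=1$, consider the continuous function
\begin{equation*}
\Psi(H)=\int\log(Z^*HZ)\,d\tau.
\end{equation*}
Let $t\ge1$ be the largest eigenvalue of $H$, with unit eigenvector $e$. Then $Z^*HZ\ge t|e^*Z|^2$. Since $\det H=1$, we also have $Z^*HZ\ge t^{1-N}$. Let $\kappa\le1/(2N)$ be the mass in (\ref{eq.delta}). Using the second bound on that set and the first bound on its complement, we get
\begin{equation*}
\Psi(H)\ge(1-\kappa)(\log t+2\log\delta)-\kappa(N-1)\log t\ge\frac12\log t+2\log\delta.
\end{equation*}
Hence the sublevel sets of $\Psi$ are compact, and $\Psi$ attains its minimum at some $H=G^2$ with $G$ positive definite.

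If $A\in\mathcal H$ has trace zero, then $Ge^{sA}G$ has determinant one for all real $s$. Therefore
\begin{equation*}
0=\frac{d}{ds}\bigg|_{s=0}\Psi(Ge^{sA}G)=\tr\left(A\int P([GZ])\,d\tau\right).
\end{equation*}
So $\int P([GZ])\,d\tau$ is a multiple of $I$. Its trace is one, and the lemma follows.

\begin{thebibliography}{99}

\bibitem{AJK}
V.~Apostolov, D.~Jakobson, and G.~Kokarev, \emph{An extremal eigenvalue problem in Kähler geometry}, J. Geom. Phys. \textbf{91} (2015), 108--116.

\bibitem{ArezzoGhigiLoi}
C.~Arezzo, A.~Ghigi, and A.~Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. \textbf{17} (2007), 375--386.

\bibitem{BGM}
M.~Berger, P.~Gauduchon, and E.~Mazet, \emph{Le spectre d'une variété riemannienne}, Lecture Notes in Mathematics, vol. 194, Springer, 1971.

\bibitem{BiliottiGhigi}
L.~Biliotti and A.~Ghigi, \emph{Satake--Furstenberg compactifications, the moment map and $\lambda_1$}, Amer. J. Math. \textbf{135} (2013), 237--274.

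\bibitem{BLY}
J.-P. Bourguignon, P.~Li, and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. \textbf{69} (1994), 199--207.

\bibitem{Caniato}
R.~Caniato, \emph{Topology, Morse index, and area of minimal surfaces in three-manifolds}, arXiv:2609.32001 (2026).

\bibitem{ColboisDodziuk}
B.~Colbois and J.~Dodziuk, \emph{Riemannian metrics with large $\lambda_1$}, Proc. Amer. Math. Soc. \textbf{122} (1994), 905--906.

\bibitem{Demailly}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{GNY}
A.~Grigor'yan, Y.~Netrusov, and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry, vol. IX, International Press, 2004, pp.~147--217.

\bibitem{Hersch}
J.~Hersch, \emph{Quatre propriétés isopérimétriques de membranes sphériques homogènes}, C. R. Acad. Sci. Paris Sér. A-B \textbf{270} (1970), A1645--A1648.

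\bibitem{Kokarev}
G.~Kokarev, \emph{Bounds for Laplace eigenvalues of Kähler metrics}, Adv. Math. \textbf{365} (2020), 107061.

\bibitem{Korevaar}
N.~Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem{Mendes}
A.~Mendes, \emph{Rigidity of free boundary surfaces in compact 3-manifolds with strictly convex boundary}, J. Geom. Anal. \textbf{28} (2018), 1245--1257.

\bibitem{YangYau}
P.~C. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
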